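# Maximising the sharpness of calibrated ensemble forecasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multivariate rank histograms check whether the members of an ensemble forecast are exchangeable with the observation. They do not reveal how accurate an ensemble that passes these checks can be. The usual benchmark consists of $M$ independent draws from the true conditional distribution of the outcome, which inflates the expected energy score by the factor $1+1/M$. We show that this benchmark is suboptimal for every $M$ when the true distribution varies within a smooth parametric family, and we determine the asymptotic optimum. An exactly calibrated ensemble can eliminate the part of the sampling error that lies in the span of the Fisher scores, and no more. The bound is attained, for all kernel scores at once, under a condition that covers exponential and logistic families and that cannot be omitted. For Gaussian forecasts with varying mean and covariance, the optimal ensemble retains $3/8$ of the Monte Carlo error in the energy score, in every dimension. For Gaussian signal-plus-noise models, we also give an explicit calibrated ensemble with the smallest possible spread at every ensemble size.

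## 1 Introduction

Weather forecasts are commonly issued as ensembles of a few dozen scenarios. The accepted goal when designing them is to maximise sharpness subject to calibration (Gneiting et al., 2007). Much is now known about the constraint in this problem. Multivariate calibration can be assessed by reducing the members and the observation to real numbers with a pre-rank function, and then drawing a rank histogram (Gneiting et al., 2008; Thorarinsdottir et al., 2016). Allen et al. (2023) show that this function can be chosen very freely, and identify exchangeability of the members and the observation as the hypothesis common to all such checks.

Less is known about the optimum. Independent draws from the true conditional distribution are calibrated, but their expected continuous ranked probability score (CRPS) is $1+1/M$ times that of the distribution itself. Formulas of this kind underpin both the choice of ensemble size and the use of fair scores (Richardson, 2001; Ferro et al., 2008; Ferro, 2014; Leutbecher, 2019). Evenly spaced quantiles score better, and are therefore preferred in post-processing (Bröcker, 2012; Schefzik et al., 2013; Flos et al., 2025), but they are not in general exchangeable with the observation.

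Several studies consider ensembles between these extremes. Bröcker and Kantz (2011) argue that exchangeability is a more suitable model than independence. Roberts and Leutbecher (2025), extending Johnson and Bowler (2009), rescale the mean and the perturbations of an ensemble to satisfy two second-moment consequences of exchangeability. Roberts (2026) optimises the CRPS over such rescalings in a Gaussian model, and finds that the optimisers are mis-calibrated. To our knowledge, the best score available to a calibrated ensemble has not been determined.

In this paper, we determine it to first order in $1/M$. The sampling error of an ensemble has one component that could be mistaken for a change in the forecast situation, and one that could not. We prove that the first can be removed while keeping every rank histogram exactly flat, whereas calibration forces the second to remain. For multivariate Gaussian forecasts and the energy score, $M$ optimally chosen members are asymptotically worth $8M/3$ independent members.

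Section 2 introduces the setting, and Section 3 states the main results. Section 4 evaluates the bound for standard forecast families and treats a Gaussian model at finite ensemble size. Section 5 concludes. The main results are proved in the Appendix.

## 2 Calibrated ensembles

### 2.1 Calibration

Let the outcome $Y$ take values in a Borel set $\mathcal Y\subseteq\mathbb R^d$. Given all information available to the forecaster, $Y$ has distribution $F_\theta$, which we call the ideal forecast. The parameter $\theta$ changes between forecast cases, and has a positive continuous density $\pi$ on an open set $\Theta\subseteq\mathbb R^K$.

We assume that $F_\theta$ has a positive density $f_\theta$ with respect to a fixed $\sigma$-finite measure, that $f_\theta(y)$ is infinitely differentiable in $\theta$, and that the Fisher information $I_\theta$ is positive definite. Write
$$
s_\theta=\nabla\log f_\theta,\qquad j_\theta=-\nabla^2\log f_\theta,\qquad f_\pi=\int f_\theta\,\pi(\theta)\,d\theta ,
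$$
so that $f_\pi$ is the climatological density. Derivatives are taken in $\theta$.

An *ensemble* is a random vector $X=(X_1,\dots,X_M)\in\mathcal Y^M$ that is conditionally independent of $Y$ given $\theta$. Its members may depend on each other arbitrarily. We list them in random order, so their conditional law is symmetric. The ensemble is *calibrated* if $(Y,X_1,\dots,X_M)$ is exchangeable.

This is the same as requiring a flat rank histogram for every pre-rank function $\rho(x_0,x_1,\dots,x_M)$ that is symmetric in its last $M$ arguments, with ties resolved at random. Exchangeability clearly implies flatness. The converse is a standard likelihood ratio argument. Take $\rho$ to be the density of the law of $(Y,X)$ with respect to its symmetrisation. Given the unordered vectors, each is then the observation with probability proportional to its pre-rank. The expected rank therefore exceeds $M/2+1$ unless $\rho=1$ almost everywhere.

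### 2.2 Accuracy and sharpness

Let $\varphi$ be a measurable map from $\mathcal Y$ to a real separable Hilbert space $H$, with $\mathbb E\|\varphi(Y)\|^2<\infty$. Put $W=M^{-1}\sum_j\varphi(X_j)$. The corresponding *kernel score* is
$$
\|W-\varphi(Y)\|^2=\frac1M\sum_{j}\|\varphi(X_j)-\varphi(Y)\|^2-\frac1{2M^2}\sum_{i,j}\|\varphi(X_i)-\varphi(X_j)\|^2 .
$$
The choice $\|\varphi(x)-\varphi(y)\|^2=|x-y|$ gives the energy score, which is the CRPS when $d=1$ (Gneiting and Raftery, 2007). The Brier score, the variogram score and the squared error of the ensemble mean also have this form.

Let $m(\theta)=\mathbb E_\theta\varphi(Y)$ and $v(\theta)=\mathbb E_\theta\|\varphi(Y)-m(\theta)\|^2$. The ideal forecast has expected score $\mathbb Ev(\theta)$, and that of an ensemble is larger by the *excess score*
$$
\Delta=\mathbb E\|W-m(\theta)\|^2 .
$$
For a calibrated ensemble, the expected score is
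$$
\mathbb Ev(\theta)+\Delta=\frac{M+1}{2M}\,\mathbb E\|\varphi(Y)-\varphi(X_1)\|^2. \tag{1}
$$
If $M\ge2$, we can replace $Y$ by $X_2$ on the right. Hence the most accurate calibrated ensemble is also the sharpest.

Independent draws from $F_\theta$ give $M\Delta=\mathbb Ev(\theta)$. Without the calibration constraint, $M\Delta\to0$ is possible: write $F_\theta$ as an image of the uniform distribution on $[0,1]$, and draw one member from each of $M$ equal subintervals. Then $M\Delta$ is the mean squared error made by replacing a square-integrable function with its averages over these subintervals, which tends to zero.

## 3 Optimal ensembles

### 3.1 Assumptions

Call a function $u(\theta,y)$ *tame* on a compact set $\mathcal C\subset\Theta$ if $|u|^nf_\theta/f_\pi$ is bounded on $\mathcal C\times\mathcal Y$ for each $n\ge0$. We use three conditions.

**(A1)** Every ratio $\partial^\alpha f_\theta/f_\theta$ is tame on every compact set.

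**(A2)** For each compact $\mathcal C\subset\Theta$, there is a set of shifts $\mathcal H\subset\mathbb R^K$, with $0\in\mathcal H$ and $\mathcal C+\mathcal H\subset\Theta$, such that:

- $f_{\theta+h}/f_\theta$ is tame on $\mathcal C$ for each $h\in\mathcal H$;
- for each $\theta\in\mathcal C$, every entry of $j_\theta f_\theta/f_\pi$ is a uniform limit of linear combinations of the functions $f_{\theta+h}/f_\pi$, $h\in\mathcal H$.

**(A3)** For each $\theta$, the functions $a+\langle h,\varphi\rangle$, with $a\in\mathbb R$ and $h\in H$, are dense in $L^2(F_\theta)$. Moreover, $m(\theta_n)\to m(\theta)$ implies $\theta_n\to\theta$.

Condition (A1) is a tail condition, and it justifies all differentiations under the integral sign below. Condition (A2) is a weak form of completeness, while (A3) asks that the score distinguishes between distributions. All three are verified for standard examples in Section 4.

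### 3.2 Main results

Let $\dot m(\theta):\mathbb R^K\to H$ be the derivative of $m$, and define
$$
g(\theta)=\operatorname{tr}\big(I_\theta^{-1}\dot m(\theta)^*\dot m(\theta)\big).
$$
Since $\dot m=\mathbb E_\theta[\varphi\, s_\theta^\top]$, this is the variance explained by regressing $\varphi(Y)$ on the Fisher score. The residual variance is
$$
v(\theta)-g(\theta)=\mathbb E_\theta\big\|\varphi(Y)-m(\theta)-\dot m(\theta)I_\theta^{-1}s_\theta(Y)\big\|^2 . \tag{2}
$$

**Theorem 1.** *Suppose that (A1) holds.*

*(a) If (A3) holds, then every sequence of calibrated ensembles satisfies*
$$
\liminf_{M\to\infty}M\Delta\ \ge\ \mathbb E[v(\theta)-g(\theta)].
$$

*(b) If (A2) holds, then there is a sequence of calibrated ensembles, not depending on $\varphi$, such that for every kernel score*
$$
\limsup_{M\to\infty}M\Delta\ \le\ \mathbb E[v(\theta)-g(\theta)].
$$

*Under all three conditions, the infimum of the excess score over calibrated ensembles is therefore $\mathbb E[v(\theta)-g(\theta)]/M+o(1/M)$.*

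The ensembles in (b) are exactly calibrated at each $M$. The quantity (2) is also the limiting variance of an empirical process with efficiently estimated parameters (Durbin, 1973). Thus an optimal ensemble is as close to the truth as an independent sample is to the model fitted to it.

Some improvement is available at every ensemble size.

**Theorem 2.** *Suppose that (A1) holds and that $\dot m$ is not identically zero. For every $M\ge1$, some calibrated ensemble has a strictly smaller expected score than $M$ independent draws from the ideal forecast.*

This has a consequence for fair scores, which replace $2M^2$ by $2M(M-1)$ in the kernel score. For a calibrated ensemble with $M\ge2$, the expected fair score is $M/(M+1)$ times (1). The ensembles in Theorem 2 therefore obtain a fair score below the expected score of the ideal forecast itself. Dependence between members is known to invalidate fair scores (Ferro, 2014; Roberts, 2026). Here it does so while every rank histogram is flat.

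## 4 Examples

### 4.1 Forecast families

*Exponential families.* Let $f_\theta\propto\exp(\theta^\top T)$ be a minimal exponential family. The ratios in (A1) are polynomials in $T$. Integrating over a small ball around $\theta$ gives $f_\pi/f_\theta\ge c\exp(c|T|)$ for some $c>0$, locally uniformly in $\theta$, so (A1) holds. Since $j_\theta$ does not depend on $y$, (A2) holds with $\mathcal H=\{0\}$. This covers multivariate Gaussian, truncated normal, gamma and categorical forecasts.

*Logistic families.* Consider logistic distributions with varying location $\mu$ and scale $\sigma$, possibly truncated at zero as in the wind speed study of Allen et al. (2023). The ratios in (A1) grow polynomially in $y$. Integrating over slightly larger scales gives $f_\pi/f_\theta\ge c\exp(c|y|)$, so (A1) holds.

For (A2), let $\mathcal H$ consist of all small location shifts, whose likelihood ratios are bounded. Taking limits of finite differences yields the functions $\partial_\mu^nf_\theta/f_\pi$. Now $\partial_\mu^nf_\theta/f_\theta$ is a polynomial of exact degree $n$ in $\tanh((y-\mu)/2\sigma)$. By the Weierstrass theorem and truncation, we can therefore approximate $uf_\theta/f_\pi$ for every continuous $u$ of polynomial growth. This includes the entries of $j_\theta$.

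*The energy score.* Here $\varphi(y)$ is a multiple of $t\mapsto(\exp(it^\top y)-1)|t|^{-(d+1)/2}$ in $L^2(\mathbb R^d)$ (Székely and Rizzo, 2013). The first part of (A3) follows from the uniqueness of Fourier transforms. If $m(\theta_n)\to m(\theta)$, then every subsequence has a further subsequence along which the characteristic functions converge almost everywhere, so $F_{\theta_n}\to F_\theta$ weakly. Hence (A3) holds whenever weak convergence implies convergence of the parameters, as it does for Gaussian and logistic distributions.

### 4.2 Multivariate Gaussian

Let $F_\theta$ be Gaussian, and consider the energy score. Let $v_n$ be the variance of the component of $\varphi(Y)$ of Hermite degree $n$, and let $Y_r$ be a copy of $Y$ with correlation $r$. Computing $\mathbb E_\theta|Y-Y_r|/2$ by Mehler's formula and by scaling gives
$$
\sum_{n\ge1}(1-r^n)v_n=v\sqrt{1-r}.
$$
Thus $v_1=v/2$ and $v_2=v/8$, whatever the dimension and covariance matrix. The Fisher scores for the mean span the component of degree one, and those for the covariance span the component of degree two.

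For the standard logistic density $f$ and the CRPS, $v=1$, the Fisher information is $\operatorname{diag}(1/3,(\pi^2+3)/9)$, and $\dot m^*\dot m$ is diagonal with entries $\int f^2=1/6$ and $\int y^2f^2=(\pi^2-6)/18$. Here and in Table 1, $\pi$ is the usual constant. Theorem 1 now gives the following values for every admissible distribution of $\theta$.

| Ideal forecast | Varying parameters | Optimal excess score relative to independent sampling | Equivalent independent ensemble size |
|---|---|---|---|
| Gaussian, any $d$ | mean | $1/2$ | $2M$ |
| Gaussian, any $d$ | mean and covariance | $3/8$ | $8M/3$ |
| Logistic | location and scale | $9/(2\pi^2+6)\approx0.35$ | $\approx2.86M$ |

Table 1: Asymptotic performance of optimal calibrated ensembles under the energy score.

### 4.3 Gaussian random fields

Forecast fields usually have more grid points than members, so results for fixed $M$ are also useful. Suppose that $Y$ is the sum of a predictable Gaussian signal $\theta$ and independent Gaussian noise. After an affine transformation,
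$$
\theta\sim N(0,B),\qquad F_\theta=N(\theta,\mathrm{Id}-B),\qquad 0\prec B\prec \mathrm{Id}.
$$
Define the matrix $\Gamma=\lambda(B)$, where
$$
\lambda(b)=\frac{(M-1)b+\sqrt{(M-1)^2b^2+4Mb}}{2M}.
$$

**Theorem 3.** *Let $\xi_1,\dots,\xi_M$ be standard Gaussian vectors, independent of each other and of $(\theta,Y)$, with mean $\bar\xi$. For all $M$ and $d$, the ensemble*
$$
X_j=\Gamma B^{-1}\theta+(\mathrm{Id}-\Gamma)^{1/2}(\xi_j-\bar\xi) \tag{3}
$$
*is calibrated. Among all calibrated ensembles, it minimises the mean squared error matrix of the ensemble mean and, if $M\ge2$, the expected ensemble covariance matrix, both in the positive semi-definite order.*

*Proof.* By construction, $M\Gamma^2B^{-1}=\mathrm{Id}+(M-1)\Gamma$ and $B\prec\Gamma\prec\mathrm{Id}$. It follows that each of $Y,X_1,\dots,X_M$ has covariance $\mathrm{Id}$ and each pair has cross-covariance $\Gamma$. These vectors are jointly Gaussian, and hence exchangeable.

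For any calibrated ensemble, $G=\mathbb E[YX_1^\top]=\mathbb E[\theta\bar X^\top]$ is symmetric. The two matrices to be minimised are $(1+1/M)(\mathrm{Id}-G)$ and $\mathrm{Id}-G$. The covariance of $\bar X$ is $U=(\mathrm{Id}+(M-1)G)/M$. It is invertible, since $Ua=0$ implies $a^\top\bar X=0$, then $Ga=0$, and then $a=0$. Taking a Schur complement gives $GU^{-1}G\preceq B$.

The function $\lambda$ is operator monotone, because its square root term is the geometric mean of two nondecreasing affine functions, and the matrix geometric mean is monotone in both arguments (Bhatia, 2007, Chapter 4). Also, $\lambda(Mx^2/(1+(M-1)x))\ge x$ whenever the denominator is positive. Hence $G\preceq\lambda(GU^{-1}G)\preceq\lambda(B)=\Gamma$. ∎

Equation (3) has the member-by-member form used by Roberts and Leutbecher (2025), applied to perturbations that are centred on the signal. If $B=b\,\mathrm{Id}$, then by (1) its expected energy score is
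$$
\Big(1+\frac1M\Big)\sqrt{\frac{1-\lambda(b)}{1-b}}
$$
times that of the ideal forecast. For $M=11$ and $b=1/2$, the excess is 4.8%, compared with 9.1% for independent sampling. In any dimension, these 11 members are as accurate as about 21 independent ones.

### 4.4 An incomplete family

Condition (A2) cannot be omitted from Theorem 1(b). Let $Y=(A,Z)$ with $Z=\theta+A\xi$, where $\theta$ and $\xi$ are standard Gaussian, $A$ is uniform on $\{1,2\}$, and all three are independent. Then (A1) holds. For $\varphi(A,Z)=Z$, we have $v=5/2$ and $I_\theta=5/8$, so $v-g=9/10$.

Take any calibrated ensemble, with members $(A_j,Z_j)$, and give the observation the index $0$. The label $A_0$ is independent of $X$, and $\mathbb E[Z_0\mid A_0,X]$ does not depend on $A_0$. By exchangeability, the same holds for every index. Consequently, $\gamma=\mathbb E[Z_0Z_1]$ is unchanged by conditioning on the event that all labels equal one.

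Conditionally on this event, the $Z_j$ are exchangeable with second moment $2$, and the ensemble mean has mean squared error at least $1$. Thus $(1+1/M)(2-\gamma)\ge1$. The unconditional expected score is $(1+1/M)(7/2-\gamma)$, so $M\Delta\ge3/2$ for every $M$.

## 5 Conclusion

Calibration requires an ensemble to contain some sampling noise, but less than an independent sample contains. Theorem 1 identifies the amount that is required. Ensembles that are asymptotically more accurate than this bound must produce a non-flat histogram for some pre-rank function, and calibrated ensembles that are less accurate can be improved without adding members.

As with rank histograms, calibration here concerns the joint law of the ensemble and the observation. If exchangeability were demanded conditionally on $\theta$, only independent sampling would qualify. The gain comes from the variation of $\theta$ between cases, and the constructions use its distribution.

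Theorem 1 is asymptotic in $M$ for a fixed family, and its general construction is not intended as an algorithm. Equation (3) is easy to implement, but we have not shown that it minimises the energy score at finite $M$. Practical versions for other families, and the optimal constant when (A2) fails, remain open.

## Appendix

### Proof of Theorem 1(a)

We use an exchangeable pair, in the manner of Stein (1986). It suffices to consider a subsequence along which $M\Delta$ is bounded, so that $W-m(\theta)\to0$ in probability. Let $V_\theta$ be the covariance operator of $\varphi(Y)$ under $F_\theta$. By (A1), $m$ and $I_\theta$ are smooth, and $V_\theta$ is continuous in trace norm.

*Step 1: an identity.* Let $u:H\to H$ be bounded, with a bounded continuous derivative $u'$. We claim that
$$
M\,\mathbb E\langle u(W),W-m(\theta)\rangle\to\mathbb E\operatorname{tr}\big(u'(m(\theta))V_\theta\big). \tag{4}
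$$
Put $\delta=\varphi(Y)-\varphi(X_1)$ and $W'=W+\delta/M$. Swapping $Y$ and $X_1$ exchanges $W$ with $W'$ and changes the sign of $\delta$. Hence $\mathbb E\langle u(W)+u(W'),\delta\rangle=0$. Since $\mathbb E[\delta\mid\theta,W]=m(\theta)-W$, we obtain
$$
2M\,\mathbb E\langle u(W),W-m(\theta)\rangle=M\,\mathbb E\langle u(W')-u(W),\delta\rangle=\mathbb E\langle A\delta,\delta\rangle+o(1),
$$
where $A=u'(m(\theta))$. For the last equality, note that $u'-A\to0$ in probability, uniformly on the segment from $W$ to $W'$. Also, $\|\delta\|^2$ is uniformly integrable, because $Y$ and $X_1$ both have density $f_\pi$.

The same facts and another swap give
$$
\mathbb E\langle A\varphi(X_1),\varphi(X_1)\rangle=\mathbb E\langle u'(W')\varphi(Y),\varphi(Y)\rangle+o(1)=\mathbb E\langle A\varphi(Y),\varphi(Y)\rangle+o(1).
$$
The cross terms in $\mathbb E\langle A\delta,\delta\rangle$ are $-\mathbb E\langle Am(\theta),W\rangle$ and $-\mathbb E\langle AW,m(\theta)\rangle$, and both tend to $-\mathbb E\langle Am(\theta),m(\theta)\rangle$. Therefore $\mathbb E\langle A\delta,\delta\rangle\to2\,\mathbb E\operatorname{tr}(AV_\theta)$, which proves (4).

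*Step 2: a local choice of $u$.* Fix $\theta_0$ and $\varepsilon>0$, and evaluate $m,\dot m,V,I,s$ at $\theta_0$ when no argument is shown. By (A3), there are bounded linear maps $B_n:H\to\mathbb R^K$ such that $B_n(\varphi-m)\to I^{-1}s$ in $L^2(F_{\theta_0})$. Then $B_n\dot m\to\mathrm{Id}$. For large $n$, the maps $B=(B_n\dot m)^{-1}B_n$ and $Q=\dot mB$ satisfy
$$
B\dot m=\mathrm{Id},\qquad \operatorname{tr}(QVQ^*)<g(\theta_0)+\varepsilon .
$$
By the inverse function theorem, the equation $Bm(\hat\theta(w))=Bw$ defines a smooth map $\hat\theta$ near $m(\theta_0)$, with values near $\theta_0$. Set
$$
u_0(w)=(\mathrm{Id}+Q^*)\big(w-m(\hat\theta(w))\big).
$$
The symmetric part of $u_0'(m(\theta_0))$ is $\mathrm{Id}-Q^*Q$. By continuity and (A3), there is a ball $\mathcal B$ centred at $m(\theta_0)$ on which $u_0'$ is bounded and $\langle u_0'h,h\rangle\le(1+\varepsilon)\|h\|^2$ for all $h$, and such that
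$$
u_0(m(\theta))=0,\qquad \operatorname{tr}\big(u_0'(m(\theta))V_\theta\big)\ge v(\theta)-g(\theta)-\varepsilon\qquad\text{if }m(\theta)\in\mathcal B. \tag{5}
$$
For $w$ in a sufficiently small concentric ball $\mathcal B'$, it follows that
$$
\langle u_0(w),w-m(\theta)\rangle\le(1+\varepsilon)\|w-m(\theta)\|^2\qquad\text{for all }\theta\in\Theta. \tag{6}
$$
Indeed, if $m(\theta)\in\mathcal B$, integrate $u_0'$ from $m(\theta)$ to $w$. Otherwise $\|w-m(\theta)\|$ is bounded away from zero, and exceeds $\|u_0(w)\|$ once $\mathcal B'$ is small.

*Step 3: patching.* Let $\mathcal C\subset\Theta$ be compact. Cover $m(\mathcal C)$ by finitely many balls $\mathcal B'_i$ from Step 2, with maps $u_i$. Choose smooth functions $\chi_i\ge0$ with bounded derivatives, supported in $\mathcal B_i'$, whose sum is at most one and equals one on $m(\mathcal C)$.

The map $u=\sum_i\chi_iu_i$ satisfies (6) for every $w\in H$. By (5), $u'=\sum_i\chi_iu_i'$ on $m(\Theta)$. Since $v\ge g$, equation (4) yields
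$$
(1+\varepsilon)\liminf M\Delta\ge\int_{\mathcal C}(v-g)\pi-\varepsilon .
$$
Let $\varepsilon\to0$ and $\mathcal C\uparrow\Theta$. ∎

### Constructing exchangeable laws

Finite exchangeable laws can be represented as signed mixtures of product laws (Kerns and Székely, 2006), and Barron et al. (2014) use signed mixtures within a parametric family. We also work with signed combinations. The difficulty here is that the joint density of the ensemble and the true parameter must be nonnegative and have marginal $\pi$.

For $x\in\mathcal Y^M$, write $L(\theta,x)=\prod_{j=1}^Mf_\theta(x_j)$. For an integrable function $\mu(\theta,x)$ that is symmetric in $x$, put
$$
\beta_\mu(\theta)=\int\mu(\theta,x)\,dx,\qquad q_\mu(x_0,\dots,x_M)=\int f_\theta(x_0)\mu(\theta,x)\,d\theta .
$$
Call $\mu$ *balanced* if $q_\mu$ is symmetric. If $\mu$ is balanced and
$$
\mu+(\pi-\beta_\mu)L\ge0, \tag{7}
$$
then the left side of (7) is the density of $(\theta,X)$ for a calibrated ensemble. By (1), this ensemble has
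$$
M\Delta=\mathbb Ev+\frac{M+1}{2}\mathcal E(\mu),\qquad \mathcal E(\mu)=\int\|\varphi(x_0)-\varphi(x_1)\|^2q_\mu-2\int v\beta_\mu . \tag{8}
$$

We build balanced functions from three types of operator on functions $\psi$ of $\theta$. Each operator $T$ has an associated ratio $Tf/f$.

| Ratio | $T\psi(\theta)$ | Adjoint $T^*\psi(\theta)$ |
|---|---|---|
| $a_h=f_{\theta+h}/f_\theta$ | $\psi(\theta+h)$ | $\psi(\theta-h)$ |
| $e=f_\pi/f_\theta$ | $\int\psi\pi$ | $\pi(\theta)\int\psi$ |
| $r$ | $\sum_\alpha M^{1-\lvert\alpha\rvert/2}c_\alpha\partial^\alpha\psi$ | $\sum_\alpha M^{1-\lvert\alpha\rvert/2}\partial^\alpha(c_\alpha\psi)$ |

In the last row, the sum is over finitely many multi-indices of even order at least two, and the $c_\alpha(\theta)$ are smooth. Write $T_t$ for the operator with ratio $t$.

We also treat the ratios as formal variables. For a monomial, define
$$
[t_1\cdots t_n]=M^{-n}\sum_{j_1,\dots,j_n\text{ distinct}}\ \prod_{l=1}^nt_l(\theta,x_{j_l}),
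$$
with indices in $\{1,\dots,M\}$ and $[1]=1$, and extend linearly to polynomials $\Omega$. Let $\mathbf 1$ be the point at which $e$ and all $a_h$ equal one and $r$ equals zero.

Let $b(\theta)$ be bounded, and smooth if $\Omega$ involves $r$. Its support should be compact and lie in $\Theta$, also after each shift that is used. Set
$$
\mu_{b,\Omega}=bL[\Omega]+\frac1M\sum_tT_t^*\big(bL[\partial_t\Omega]\big). \tag{9}
$$
Finally, let $\kappa_t(\theta)$ be the result of applying $T_t$ to $\|m(\cdot)-m(\theta)\|^2$ and evaluating at $\theta$. For $t=r$, only the terms of order two are kept.

**Lemma 1.** *The function $\mu=\mu_{b,\Omega}$ is balanced. As $M\to\infty$,*
$$
\beta_\mu=\Omega(\mathbf 1)b+O(M^{-1})\pi,\qquad
\frac{M+1}2\mathcal E(\mu)=\sum_t\partial_t\Omega(\mathbf 1)\int b\kappa_t+O(M^{-1})\,\mathbb E\|\varphi(Y)\|^2,
$$
*uniformly in $\theta$ and $\varphi$. If $\Omega=e$, or if $\Omega=r$ and $T_r$ has order two, then $\mathcal E(\mu)=2M^{-1}\int b\kappa_\Omega$ exactly.*

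*Proof.* By linearity, take $\Omega=t_1\cdots t_n$. Moving the adjoints onto $f_\theta(x_0)$ gives
$$
q_\mu=M^{-n}\sum\int b(\theta)\prod_{j=0}^M(T^{(j)}f)_\theta(x_j)\,d\theta .
$$
The sum is over all placements of the $n$ operators in distinct positions among $0,\dots,M$, and $T^{(j)}$ is the identity at unoccupied positions. This expression is symmetric. The formula for $\beta_\mu$ follows by integrating (9), since $\int tf_\theta=T_t1$ is the value of $t$ at $\mathbf 1$.

Next,
$$
\iint\|\varphi(x_0)-\varphi(x_1)\|^2f_{\theta'}(x_0)f_{\theta''}(x_1)=\|m(\theta')-m(\theta'')\|^2+v(\theta')+v(\theta'').
$$
After applying the operators and summing, each of the last two terms contributes $\int v\beta_\mu$, and these cancel in $\mathcal E$. For the first term, placements that leave positions $0$ and $1$ empty contribute zero. Those that put $t_l$ in one of these positions and leave the other empty have total weight $2/M+O(M^{-2})$, and exactly $2/M$ if $n=1$. Those that occupy both have weight $O(M^{-2})$.

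The terms of $T_r$ of order above two are $O(M^{-1})$. Uniformity in $\varphi$ holds because $\int\|m\|^2\pi\le\mathbb E\|\varphi(Y)\|^2$, while (A1) gives $\|\partial^\alpha m\|^2\le C\,\mathbb E\|\varphi(Y)\|^2$ on compact sets. ∎

Below, a bar denotes an average over $x_1,\dots,x_M$. Given a compact set $\mathcal C$, the symbol $\mathcal O$ stands for any quantity that satisfies
$$
|\mathcal O|^n\le C_n\,\bar e\qquad\text{for all }n,
$$
uniformly in $\theta\in\mathcal C$, $x$ and $M$. Such quantities are closed under sums and products. They include constants and, by Jensen's inequality, averages of tame functions. They are bounded when $\bar e$ is bounded, and are $o(\bar e)$ as $\bar e\to\infty$.

If all variables of $\Omega$ are tame, then counting the terms with repeated indices gives
$$
[\Omega]=\Omega(\bar t)+\mathcal O/M, \tag{10}
$$
where $\bar t$ is the vector of their averages.

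### Proof of Theorem 2

Fix $M$, and let $T_r$ be minus the Laplacian, so that $\kappa_r=-2\operatorname{tr}(\dot m^*\dot m)$. Choose a smooth $b\ge0$ with compact support $\mathcal C$ and $\int b\kappa_r<0$. By Lemma 1, the balanced function $\mu=\mu_{b,r}+\delta\mu_{1_{\mathcal C},e}$ has $\mathcal E(\mu)<0$ for small $\delta>0$.

The ratio $\mu_{b,r}/L$ is a polynomial in averages of tame functions, with bounded coefficients. It is therefore at least $-C-\delta\bar e$ on $\mathcal C$. Hence $\mu\ge-C1_{\mathcal C}L$, and also $|\beta_\mu|\le C\pi$. For small $\varepsilon>0$, the function $\varepsilon\mu$ satisfies (7), and (8) completes the proof. ∎

### Proof of Theorem 1(b)

We reweight an independent sample so that the sum of its Fisher scores is nearly zero. Lemma 1 keeps the reweighted law exactly exchangeable, but the weight may be negative for atypical ensembles. Steps 3 and 4 correct this at arbitrarily small cost.

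*Step 1: the weight.* Let $\gamma$ be the standard Gaussian law on $\mathbb R^K$. For arbitrarily small $\varepsilon\in(0,1/2)$, there is a radial polynomial $P$ of even degree $k\ge2$ such that
$$
P(z)\ge c(1+|z|)^k\ \text{ for some }c>0,\qquad\int P\,d\gamma=1,\qquad\int zz^\top P\,d\gamma=\varepsilon\,\mathrm{Id}.
$$
To obtain it, use the density of polynomials in $L^2((1+|z|^2)\gamma)$ to approximate a function concentrated near zero. Square this polynomial, average it over orthogonal transformations, add a small multiple of $(1+|z|^2)^{k/2}$ of higher degree, and normalise.

Define Hermite polynomials by $H_\alpha(z;J)=\partial_t^\alpha\exp(t^\top z-t^\top Jt/2)|_{t=0}$. There are smooth coefficients $c_\alpha(\theta)$, with $|\alpha|$ even, such that
$$
P_\theta(z;J):=1+\sum_{2\le|\alpha|\le k}c_\alpha(\theta)H_\alpha(z;J)
$$
satisfies $P_\theta(z;I_\theta)=P(I_\theta^{-1/2}z)$. We use these coefficients in $T_r$. The Hermite component of $P$ of degree two is $-(1-\varepsilon)(|z|^2-K)/2$. Hence
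$$
\kappa_r=-(1-\varepsilon)g,\qquad \bar r=-\bar\tau+\mathcal O/M,\qquad\text{where }\ \tau=\frac{1-\varepsilon}{2}\,\frac{\operatorname{tr}(I_\theta^{-1}\nabla^2f_\theta)}{f_\theta}. \tag{11}
$$

Fix a compact set $\mathcal C_0\subset\Theta$. Choose a smooth $\zeta\ge0$ with compact support $\mathcal C\subset\Theta$ such that $b=\zeta^k$ satisfies $b\le(1-\varepsilon)\pi$ everywhere and $b\ge(1-2\varepsilon)\pi$ on $\mathcal C_0$. The estimates in Steps 1 to 4 are for $\theta\in\mathcal C$.

Put $S=\sqrt M\,\bar s_\theta$ and $J=\bar j_\theta$. The terms of $P_\theta$ that involve $J$ have degree at most $k-2$ in $S$, so
$$
|P_\theta(S;J)-P_\theta(S;I_\theta)|\le C|J-I_\theta|(1+|J|)^k(1+|S|)^{k-2}.
$$
The lower bound on $P$ and Young's inequality now give constants $c_1>0$ and $\delta_0\in(0,1)$, and a nonnegative $Z_0=\mathcal O$, such that
$$
b\big(P_\theta(S;J)-\bar\tau\big)\ge c_1b|S|^k-Z_0\,1\{|J-I_\theta|>\delta_0\text{ or }\bar\tau>\delta_0\}. \tag{12}
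$$

*Step 2: an expansion.* Let $\Phi$ be a polynomial in ratios $a_i=a_{h_i}$, $i=1,\dots,p$, with $h_i\in\mathcal H$. All derivatives of these ratios are tame. Indeed, if $u=\partial^\alpha f_{\theta+h}/f_{\theta+h}$ and $n\ge1$, then (A1) and (A2) give
$$
|a_hu|^nf_\theta=(a_h^{2n-1}f_\theta)^{1/2}(u^{2n}f_{\theta+h})^{1/2}\le Cf_\pi .
$$
By (9),
$$
\mu_{b,\Phi\cdot(1+r)}=Lw_0+\frac1M\sum_{i=1}^pT_{a_i}^*(Lw_i), \tag{13}
$$
where
$$
w_0=b[\Phi\cdot(1+r)]+\frac1L\sum_\alpha M^{-|\alpha|/2}\partial^\alpha\big(c_\alpha b[\Phi]L\big),\qquad w_i=b[\partial_i\Phi\cdot(1+r)].
$$
We claim that
$$
\begin{aligned}
w_0&=b\,\Phi(\bar a)\big(P_\theta(S;J)-\bar\tau\big)+M^{-1/2}(1+\zeta|S|)^{k-1}\mathcal O,\\
w_i&=b\,\partial_i\Phi(\bar a)(1-\bar\tau)+\mathcal O/M .
\end{aligned} \tag{14}
$$
Equations (10) and (11) handle $w_i$ and the first term of $w_0$. For the remaining terms, consider $t\mapsto\log L(\theta+t/\sqrt M,x)$ at $t=0$. Its first two derivatives are $S$ and $-J$, and each higher derivative is $M^{-1/2}\mathcal O$. Thus
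$$
M^{-|\alpha|/2}\,\partial^\alpha L/L=H_\alpha(S;J)+M^{-1/2}(1+|S|)^{|\alpha|-1}\mathcal O .
$$
Now apply Leibniz's rule. A derivative of $c_\alpha b[\Phi]$ of order $l\le k$ is $\zeta^{k-l}\mathcal O$. Terms in which $l\ge1$ derivatives fall on this factor are therefore $M^{-l/2}\zeta^{k-l}(1+|S|)^{k-l}\mathcal O$, which is within the error in (14).

In the other terms, replace $[\Phi]$ by $\Phi(\bar a)$. This costs $b(1+|S|)^k\mathcal O/M$, which is also within the error, because $S=\sqrt M\,\mathcal O$. This proves (14).

*Step 3: the choice of $\Phi$.* Let $\eta\in(0,1)$. Choose $\eta_0\in(0,\eta)$ and $E_0$ such that $2\eta_0Z_0\le\eta\bar e$ always, and $3Z_0\le\eta\bar e$ when $\bar e>E_0$.

By (A1), the functions in (A2) are continuous in $\theta$ in the supremum norm. By compactness, for any $\delta>0$ there are finitely many nonzero shifts $h_1,\dots,h_p\in\mathcal H$ and bounded matrix coefficients $G_i(\theta)$ with
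$$
\Big|j_\theta-G_0-\sum_{i=1}^pG_ia_i\Big|\le\delta e\qquad\text{on }\mathcal C\times\mathcal Y .
$$
Average this inequality over the ensemble, integrate it against $f_\theta$, and compare the results. This gives
$$
|J-I_\theta|\le\delta(\bar e+1)+C\max_i|\bar a_i-1| .
$$
Take $\delta=\delta_0/(2E_0+2)$. There is then a $\delta_1\in(0,1)$ such that
$$
\bar e\le E_0\ \text{ and }\ |J-I_\theta|>\delta_0\quad\Longrightarrow\quad|\bar a_i-1|\ge\delta_1\text{ for some }i. \tag{15}
$$

Define
$$
\Phi(a)=\eta_0+\prod_{i=1}^p\chi(a_i),\qquad\chi(z)=\frac{\int_0^zt^N(1-t)^2dt}{\int_0^1t^N(1-t)^2dt}.
$$
On the nonnegative orthant, $\Phi\ge\eta_0$ and $\partial_i\Phi\ge0$. Moreover, $\Phi(\mathbf 1)=1+\eta_0$ and $\partial_i\Phi(\mathbf 1)=0$. Choose $N$ so large that $\chi(1-\delta_1)\le\eta_0/2$, and then $\delta_2\in(0,\delta_1)$ so small that $\chi(1+\delta_2)^p\le2$. Let
$$
\mathcal R=\{\bar\tau>\delta_0\}\cup\bigcup_i\{\bar a_i\ge1+\delta_2\}.
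$$

Outside $\mathcal R$, we have $\Phi(\bar a)\le3$. If, in addition, $|J-I_\theta|>\delta_0$, then (15) shows that either $\bar e>E_0$ or $\Phi(\bar a)\le2\eta_0$. In both cases, $\Phi(\bar a)Z_0\le\eta\bar e$.

By Young's inequality, the error in $w_0$ is at most $M^{-1/2}(b|S|^k+\mathcal O)$ in absolute value. Its first part is absorbed by the positive term in (12) once $M^{-1/2}\le c_1\eta_0$. Hence there is a nonnegative $Z_1=\mathcal O$ such that, for large $M$,
$$
w_0\ge-\eta\bar e-Z_11_{\mathcal R}-CM^{-1/2}\bar e,\qquad w_i\ge-Z_11_{\mathcal R}-CM^{-1/2}\bar e\quad(1\le i\le p). \tag{16}
$$

*Step 4: a positive correction.* Fix $\rho_0>0$, depending only on $\mathcal C$, such that the closed $\rho_0$-neighbourhood of $\mathcal C$ lies in $\Theta$. Let $\eta'>0$. We construct a polynomial $\Psi$ with nonnegative coefficients, in $e,a_1,\dots,a_p$ and finitely many $a_h$ with $|h|\le\rho_0$, such that, for large $M$,
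$$
\Psi(\mathbf 1)+\sum_t\partial_t\Psi(\mathbf 1)\le\eta',\qquad[\Psi]\ge Z_11_{\mathcal R}+\eta'\bar e/8 . \tag{17}
$$

Choose $E_1$ and $\Lambda>0$ such that $Z_1\le\eta'\bar e/8$ when $\bar e>E_1$, and $Z_1\le\Lambda$ otherwise. For a threshold $\ell$, let $\tilde a_h=a_h1\{e\le\ell\}$, which is bounded by (A1). Any tame $u$ satisfies $|u|\le Ce^{1/2}$. When $\bar e\le E_1$, multiplying $u$ by $1\{e\le\ell\}$ therefore changes its average by at most $CE_1\ell^{-1/2}$.

We claim that there are a finite set of shifts, a threshold $\ell$ and a constant $\delta_3>0$ such that, at every point of $\mathcal R\cap\{\bar e\le E_1\}$, some $\tilde a_h$ has average at least $1+\delta_3$. If $\bar a_i\ge1+\delta_2$, the preceding bound shows that $h_i$ works for large $\ell$.

Suppose instead that $\bar\tau>\delta_0$, and put $R=\nabla^2f_\theta/f_\theta$. Then $\bar R$ is bounded, and its largest eigenvalue is bounded below by a positive constant. A fixed finite symmetric set of unit vectors therefore contains an $\omega$ with $\omega^\top\bar R\omega\ge c_2>0$ and $\omega^\top\bar s_\theta\ge0$. For $0<\rho\le\rho_0$, Taylor's theorem and (A1) give
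$$
a_{\rho\omega}\ge1+\rho\,\omega^\top s_\theta+\tfrac12\rho^2\omega^\top R\omega-C\rho^3e .
$$
The average of $\tilde a_{\rho\omega}$ is thus at least $1+c_2\rho^2/2-CE_1(\rho^3+\ell^{-1/2})$. Choosing first $\rho$ small and then $\ell$ large proves the claim.

Summing over this finite set of shifts, put
$$
\Psi=\frac{\eta'}4e+2\Lambda(1+\delta_3)^{-n}\sum_ha_h^n .
$$
Fix $n$ so large that the first part of (17) holds. We have $[a_h^n]\ge[\tilde a_h^n]$, and the latter differs from the $n$th power of the average of $\tilde a_h$ by $O(1/M)$. For large $M$, the second term of $[\Psi]$ is therefore at least $\Lambda$ on $\mathcal R\cap\{\bar e\le E_1\}$. It is nonnegative everywhere, so the second part of (17) follows.

*Step 5: conclusion.* Define the balanced function
$$
\mu=\mu_{b,\Phi\cdot(1+r)}+\mu_{1_{\mathcal C},\Omega},\qquad\Omega=\eta e+\Psi\cdot(1+a_1+\dots+a_p).
$$
All variables, coefficients and adjoints that occur in the second term are nonnegative. By (9), this term is at least
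$$
1_{\mathcal C}L\big(\eta\bar e+[\Psi]\big)+\frac1M\sum_{i=1}^pT^*_{a_i}\big(1_{\mathcal C}L[\Psi]\big).
$$
Together with (13), (16) and (17), this shows that $\mu\ge0$ for large $M$. Lemma 1 gives
$$
\beta_\mu\le(1+\eta)b+\big(\eta+(p+1)\eta'\big)1_{\mathcal C}+O(M^{-1})\pi .
$$
Hence $\beta_\mu\le\pi$ if we choose first $\eta$ small, then $\eta'$ small, and then $M$ large. Condition (7) holds, and we obtain a calibrated ensemble.

Since $\partial_i\Phi(\mathbf 1)=0$, Lemma 1, (8) and (11) yield
$$
M\Delta\le\mathbb Ev-(1-\varepsilon)(1+\eta_0)\int bg+\big(C\eta+C'\eta'+O(M^{-1})\big)\,\mathbb E\|\varphi(Y)\|^2 .
$$
Here $C$ depends only on $\mathcal C$, and $C'$ only on $\mathcal C$ and $h_1,\dots,h_p$. With the same order of choices, there is consequently an $M_0(\varepsilon,\mathcal C_0)$ such that, for all $M\ge M_0$ and all $\varphi$,
$$
M\Delta\le\mathbb Ev-(1-\varepsilon)(1-2\varepsilon)\int_{\mathcal C_0}g\pi+\varepsilon\,\mathbb E\|\varphi(Y)\|^2 .
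$$
Neither the ensemble nor $M_0$ depends on $\varphi$. Let $\varepsilon\to0$ and $\mathcal C_0\uparrow\Theta$ sufficiently slowly as $M\to\infty$, using independent sampling for the initial values of $M$. Since $0\le g\le v$, monotone convergence completes the proof. ∎
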